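# Area-law trajectories and limits of density-operator simulations for a noisy Grover algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the bond dimension needed to represent Grover's algorithm under single-qubit noise. Every single-qubit channel has fixed Kraus operators whose trajectories are exact matrix product states of bond dimension $O(n^2)$, for $n$ qubits and any depth. At trace-norm accuracy $\varepsilon$, bond dimension $O(\log(1/\varepsilon))$ suffices for phase-flip noise, and $O(\log^2(1/\varepsilon))$ suffices for amplitude damping with a typical target. Both bounds are uniform in qubit number, noise rate and depth, so trajectory entanglement (TE) obeys an area law. In contrast, any matrix product density operator (MPDO) for the phase-flip circuit can require bond dimension $\Omega(\varepsilon^{-1/6})$, although its operator entanglement (OE) is at most $2+o(1)$. Trajectories can therefore be exponentially more compact, opposite to the ordering recently inferred from numerics. We also derive the asymptotic success probability under phase-flip noise, which replaces previously fitted exponents.

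## I. Introduction

A noisy circuit can be stored as an MPDO [1], or sampled as pure-state trajectories stored as matrix product states (MPS). The cost of sampling depends on the choice of Kraus operators, and several schemes exploit this freedom [2–7]. Comparisons of the two approaches have been largely numerical [6,8]. Rigorous bounds on OE are available for depolarizing noise, for random circuits and for strong noise [9], but they do not address the comparison for weakly noisy quantum search.

Menu and Schachenmayer [10] made this comparison for Grover's algorithm [11], with noise after each iteration. For ten qubits they found OE below TE deep in the circuit, for two unravelings. They concluded that an MPDO can outperform trajectories whatever Kraus operators are used, and suggested looking for better unravelings. They also fitted the final success probability to a power law in the noise rate.

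Here we treat the same model analytically, for arbitrary size and with both methods held to the same trace-norm accuracy. A fixed, non-adaptive unraveling of the phase-flip channel turns out to need only logarithmic bond dimension in $1/\varepsilon$, while every MPDO can need a power of $1/\varepsilon$. Section II defines the model, Sec. III compares the representations, Sec. IV treats the success probability, and Sec. V concludes. The longer proofs are in the appendices.

## II. Grover search algorithm

Let $N=2^n$, let $s=|+\rangle^{\otimes n}$, and let $\omega$ be the marked basis vector. One iteration is
$$G=(2|s\rangle\langle s|-1)(1-2|\omega\rangle\langle\omega|).$$
Let $P$ project onto $L=\mathrm{span}\{s,\omega\}$, and let $r$ be the normalized sum of the unmarked basis vectors. On $L$, $G$ rotates $r$ towards $\omega$ by $\vartheta=2\arcsin N^{-1/2}$. A full run has $M=\lfloor\pi\sqrt N/4\rfloor$ iterations.

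The operator $W=-G$ is the identity on $L^\perp$. Hence every power of $W$ satisfies
$$(W^t-1)\phi\in L,\qquad \|(W^t-1)\phi\|\le2\|P\phi\|. \tag{1}$$
As in Refs. [10,12], the noiseless two-dimensional structure is the starting point, and the oracle is applied as a single gate.

A *layer* is one iteration followed by the same channel on each qubit. The state after $k$ layers is $\rho_k$.

For phase flips of probability $p\le1/2$ we use the standard *projective* unraveling (see, e.g., Refs. [4,7]),
$$\sqrt{1-2p}\;1,\qquad\sqrt{2p}\,|0\rangle\langle0|,\qquad\sqrt{2p}\,|1\rangle\langle1|. \tag{2}$$
For this channel we may relabel bits so that $\omega=0^n$.

For bit flips we use the Hadamard conjugates of (2). Hadamard gates exchange $s$ with $0^n$ and turn $G$ into $G^{-1}$. The bit-flip circuit is thus the phase-flip circuit started in $\omega$, with the rotation reversed.

For amplitude damping we use the bare operators of Ref. [10],
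$$\mathrm{diag}(1,\sqrt{1-p}),\qquad \sqrt p\,|0\rangle\langle1|. \tag{3}$$

Throughout, $c$, $C$ and all implied constants are positive and universal. Their values may change between occurrences.

## III. Trajectory and operator entanglement

TE is the mean entanglement entropy of the normalized trajectories across a cut. OE is the entropy of the normalized squared operator Schmidt coefficients of $\rho_k$. We begin with a bound that holds for all noise.

**Theorem 1.** *Every single-qubit channel has Kraus operators for which each trajectory, at any depth, has Schmidt rank at most $(a+1)(a+2)$ between any $a$ qubits and the rest. The operators (3) are such a set. For (2) and its bit-flip version, each trajectory is a sum of at most $n+2$ product vectors.*

*Proof.* We apply the Lewenstein–Sanpera decomposition [13] to the Choi matrix. Subtract from it a separable positive operator of maximal trace that leaves a positive remainder. The remainder has rank at most one, because every two-dimensional subspace of $\mathbb C^2\otimes\mathbb C^2$ contains a product vector, which could otherwise be subtracted too. Product vectors correspond to rank-one Kraus operators. So all Kraus operators but one, $K$, can be taken of rank one.

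Let $A_t$ be the product of Kraus operators applied in layer $t$. By (1), the unnormalized trajectory is, up to sign,
$$\psi=\sum_{t=1}^kA_k\cdots A_t\,(x_ts+y_t\omega)$$
for some scalars $x_t,y_t$. Fix a block of $a$ qubits, and let $H_t$ be its qubits that receive a rank-one operator in layers $t,\dots,k$. These sets are nested, so at most one of each size occurs.

In the $t$-th term, each qubit of $H_t$ is in a state fixed by its last rank-one operator. The other $b=a-|H_t|$ qubits are acted on by $(K^{k-t+1})^{\otimes b}$. Since every power of $K$ lies in $\mathrm{span}\{1,K\}$, these operators span at most $b+1$ dimensions. The Schmidt rank is therefore at most $2\sum_{b=0}^a(b+1)=(a+1)(a+2)$.

For (2) we have $K\propto1$. Taking the block to be the whole register, the $s$ terms give at most $n+1$ product vectors, and all $\omega$ terms are multiples of $\omega$. ∎

Allowing a small error removes the dependence on $n$. Let $\Delta_\chi$ be the mean squared Euclidean distance from a normalized trajectory to the set of MPS of bond dimension $\chi$.

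**Theorem 2.** *The following hold for all $n$, all depths $k$, all admissible $p$ and all $\chi\ge1$.*

*(a) For phase-flip or bit-flip noise with the projective unraveling, $\Delta_\chi\le Ce^{-c\chi}$.*

*(b) For amplitude damping with the operators (3), and a target with at least $n/4$ ones, $\Delta_\chi\le Ce^{-c\sqrt\chi}$.*

The proofs are in Appendices A and B. Part (b) covers all but a fraction $e^{-n/8}$ of the targets.

There are two consequences. First, normalizing the approximants gives a mixture of MPS within trace norm $2\sqrt{\Delta_\chi}$ of $\rho_k$. Accuracy $\varepsilon$ is thus reached with
$$\chi=O(\log(1/\varepsilon))\ \text{ in (a)},\qquad \chi=O(\log^2(1/\varepsilon))\ \text{ in (b)}. \tag{4}$$

Second, **TE is bounded by a universal constant across every cut**. To see this, let $\lambda_1\ge\lambda_2\ge\dots$ be the Schmidt probabilities of a trajectory. Then $\mathbb E\sum_i i\lambda_i\le1+\sum_{\chi\ge1}\Delta_\chi\le C$. A distribution on the positive integers with mean $x$ has entropy at most $\log_2(ex)$, and Jensen's inequality gives the claim.

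No analogue of (4) holds for the MPDO. For phase flips or bit flips, put
$$\Theta=k\vartheta,\qquad \Lambda=-\tfrac12nk\ln(1-2p),\qquad\delta=\Lambda\,(\Theta/\Lambda)^{2\nu},$$
where $\nu=2$ for phase flips and $\nu=1$ for bit flips. For small $p$, $\Lambda\simeq npk$ is the mean number of errors.

**Theorem 3.** *Let $n$ be even, $\Theta\ge1$, $\Lambda\ge C\Theta^2$ and $n\ge C\Lambda^2/\delta$. Every operator $\sigma$ of operator Schmidt rank at most $c\sqrt\Lambda$ across the middle cut satisfies*
$$\|\rho_k-\sigma\|_1\ge c\,\delta .$$
*On the other hand, at fixed $\Lambda$ and bounded $\Theta$, an operator of bond dimension $4$ approximates $\rho_k$ to relative Hilbert–Schmidt error $O(n^{-1/2})$, and OE is at most $2+o(1)$ as $n\to\infty$. (In this last statement the constants depend on $\Lambda$.)*

The proof is in Appendix C. It does not assume that $\sigma$ is positive or was produced by any particular algorithm.

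Choosing $p$ so that $\Lambda$ is of order $\varepsilon^{-1/3}$, $\varepsilon^{-1}$ or $\Theta^2\asymp\sqrt n$ gives the three rows below. The trajectory bounds hold at every $p$.

| Noise | Depth | Trace-norm error | Any MPDO | Trajectories |
|---|---|---|---|---|
| phase flip | $M$ | $\varepsilon\ge Cn^{-3/5}$ | $\Omega(\varepsilon^{-1/6})$ | $O(\log(1/\varepsilon))$ |
| bit flip | $M$ | $\varepsilon\ge Cn^{-1/3}$ | $\Omega(\varepsilon^{-1/2})$ | $O(\log(1/\varepsilon))$ |
| bit flip | $\asymp n^{1/4}\sqrt N$ | small constant | $\Omega(n^{1/4})$ | $O(1)$ |

The first row is exactly the circuit of Ref. [10]. In that circuit an MPDO can save at most a factor $O(\log(1/\varepsilon))$ in bond dimension over trajectories, and it can be exponentially worse.

The second half of Theorem 3 reconciles this with the convergence at $\chi=4$ reported there. Probability leaks out of $L$ at a random time, after which errors accumulate at the same rate in both halves of the register. The two error counts are therefore classically correlated. A trajectory samples this correlation, whereas an MPDO must store it. The leaked part is so mixed that it has vanishing Hilbert–Schmidt norm, and OE does not register it. That OE need not control trace-norm approximations is a known concern [14].

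## IV. Noise rate scaling

For phase flips, Ref. [10] fitted the final success probability $P^f_\omega=\langle\omega|\rho_M|\omega\rangle$ to $2^{-n}+e^{-\beta n}p^{-\alpha}$, with $\alpha\approx1.735$ and $\beta\approx0.784$. Azuma [15] had earlier expanded the success probability in the number of phase errors at large $n$. The following result covers the regime of many errors.

**Theorem 4.** *Let $0<p\le1/2$, and let $u=1-(1-p)^n$ be the probability of at least one error in a layer. If $u\sqrt N\ge1$, then*
$$P^f_\omega-\frac1N=\frac{8}{Nu^2}\left[1+O\!\left(\frac1n+\frac1{u\sqrt N}\right)\right]. \tag{5}$$

The proof is in Appendix D. The target amplitude grows by $2/\sqrt N$ per iteration until the first error, and then essentially stops changing. The expression $1/N+8/(Nu^2)$ also appears in Ref. [16], as an upper bound for search under global depolarizing noise of strength $u$.

For $N^{-1/2}\ll np\ll1$, Eq. (5) gives an excess probability $8\cdot2^{-n}/(np)^2$. The exact exponents are thus $\alpha=2$ and $\beta=\ln2$, with a prefactor $n^{-2}$.

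At fixed $p$ there is no power law at large $n$. Instead $2^nP^f_\omega\to9$, independently of $p$. The local slopes of $8/(Nu^2)$ lie below $2$ in $p$ and above $\ln 2$ in $n$, as the fitted values do.

## V. Conclusion & Outlook

Trajectories of the noisy Grover circuit obey an area law at all depths, for phase flips and for amplitude damping with typical targets. For phase flips they can be exponentially more compact than any MPDO of the same trace-norm accuracy. The numerical entropies of Ref. [10] are not contradicted, but they do not determine which representation is smaller.

Our comparison concerns bond dimension. One trajectory yields one output sample, while estimating an expectation value requires averaging over many. We have not optimized constants, so the separation is asymptotic.

For amplitude damping, we have not obtained an MPDO lower bound, an area law for low-weight targets, or an analogue of Eq. (5). These remain open, as does the optimality of the exponent $1/6$.

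## Appendix A: Trajectories under phase-flip noise

For a family of vectors indexed by measurement records $h$, write $\|\phi\|_{\rm rec}^2=\sum_h\|\phi_h\|^2$. This norm is preserved by unitaries and by complete sets of Kraus operators, even when they depend on the earlier record. If $\psi_h$ are the unnormalized trajectories and $\phi_h$ are MPS of bond dimension $\chi$, then $\Delta_\chi\le\|\psi-\phi\|_{\rm rec}^2$.

Set $z=6/5$ and fix an integer $1\le\ell\le n/8$. We approximate the trajectories by sums of $8\ell+3$ product vectors, with mean squared error $O(z^{-\ell})$. Theorem 1 covers larger $\chi$ and bounded $n$, and $p=1/2$ follows by continuity. Only (1) is used about the iteration, so the proof also covers bit flips.

**1. Reduction to $n^2$ measurements.** Repeating a measurement within a layer has no effect. Hence (2) is equivalent to measuring each qubit a Poisson number of times per layer, with mean $-\ln(1-2p)$.

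Condition on the total number of measurements in each layer. The trajectory then consists of $m$ measurements on independent uniform qubits, with a power $W_i$ of $W$ before the $i$-th. A last power of $W$ at the end preserves the error and adds only multiples of $s$ and $\omega$, so we set it aside.

If $m>n^2$, condition also on all but the last $n^2$ measurements. We may thus assume $m\le n^2$, with an initial unit vector $\psi_0$ that is a product vector unless $m=n^2$.

A record $h$ is a list of pairs $(j,b)$, with Kraus operators $\Pi_{(j,b)}=n^{-1/2}|b\rangle\langle b|_j$. Let $|h|$ be its length and $|h|_1$ its number of outcomes $1$. Write $\psi'_h=W_{|h|+1}\psi_h$, and let $\langle X\rangle_h$ and $\langle X\rangle_h'$ be the unnormalized expectations in $\psi_h$ and $\psi'_h$.

**2. A decaying observable.** Define
$$T_z(X)=\sum_{j,b}z^b\,\Pi_{(j,b)}X\Pi_{(j,b)},$$
so that $T_z(X)\le zT_1(X)$ for $X\ge0$. Let $D$ count the qubits in state $|-\rangle$, and put $V_s=4^{-D}$. The map $T_1$ flips a random qubit in the $\pm$ basis with probability $1/2$, so
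$$T_1(V_s)=V_s\left(\frac58+\frac{15D}{8n}\right)\le\frac34V_s+\frac52\,4^{-n/15}.$$
For the inequality, treat $D\le n/15$ and $D>n/15$ separately.

In the computational basis, $V_s$ has unit row sums and entries between $0$ and $(5/8)^n$. With $Q_\omega=1-|\omega\rangle\langle\omega|$, define
$$V=Q_\omega V_sQ_\omega+\sum_{x\ne\omega}\langle x|V_s|\omega\rangle\,|x\rangle\langle x| .$$
This operator is positive and has unit row sums on $\omega^\perp$. Therefore $Vr=r$, $V\omega=0$ and $|r\rangle\langle r|\le V\le1$. Since $T_1$ acts entrywise and fixes the diagonal,
$$T_1(V)\le\tfrac34V+\eta,\qquad\eta=3\cdot4^{-n/15}. \tag{A1}$$

The operator $Y=V+|\omega\rangle\langle\omega|$ is the identity on $L$, so it commutes with each $W_i$. Because $\omega=0^n$, $T_z$ fixes $|\omega\rangle\langle\omega|$. Hence
$$T_z(Y)\le Y-\tfrac1{10}V+z\eta .$$

Call $h$ *open* if $|h|<m$ and $|h|_1<\ell$. Call it *stopped* if it is not open but its proper prefixes are. Take the expectation of the last inequality in $\psi'_h$, multiply by $z^{|h|_1}$, and sum over open $h$. The sum telescopes to
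$$\sum_{\rm stopped}z^{|h|_1}\langle Y\rangle_h+\frac1{10}\sum_{\rm open}z^{|h|_1}\langle V\rangle'_h\le1+n^2z^\ell\eta\le2 . \tag{A2}$$

**3. Iterations after the stop are negligible.** Let $\tilde\psi$ be the evolution with every $W_i$ omitted once the record has stopped. It differs from $\psi$ only after records that stop with $|h|_1=\ell$. Their last outcome is $1$, so $\tilde\psi$ is orthogonal to $\omega$ from then on.

Telescope the difference, grouping its terms by the number $t$ of measurements since the stop. By (1),
$$\|\psi-\tilde\psi\|_{\rm rec}\le2\sum_{t=0}^{m-1}\Bigg(\sum_{{\rm stopped},\,|h|_1=\ell}\big\langle T_1^t(|r\rangle\langle r|)\big\rangle_h\Bigg)^{1/2}.$$
Equation (A1) gives $T_1^t(|r\rangle\langle r|)\le(3/4)^tV+4\eta$. Using (A2),
$$\|\psi-\tilde\psi\|_{\rm rec}\le Cz^{-\ell/2}+4n^2\sqrt\eta=O(z^{-\ell/2}).$$

**4. Iterations long before the stop are negligible.** For open $h$, write $\psi'_h-\psi_h=c_hs+d_h\omega$. Taking the overlap with $r$ gives
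$$|c_h|^2\le4\big(\langle V\rangle'_h+\langle V\rangle_h\big).$$
Every nonempty open record extends an open record, so
$$\sum_{\rm open}\langle V\rangle_h\le1+\sum_{\rm open}\langle T_1(V)\rangle'_h .$$
With (A1) and (A2), this yields $\sum_{\rm open}|c_h|^2\le C$.

The final vector $\tilde\psi$ is a sum of three kinds of terms:

- the vector $\psi_0$ with all $m$ projectors applied;
- a multiple of $\omega$;
- for each open prefix $h$, the product vector obtained by applying the later projectors to $c_hs$.

The first is a product vector unless $m=n^2$ and some qubit is never measured. That event has probability at most $ne^{-n}$, and we drop the term when it occurs.

Among the last kind, keep those with $h$ at most $8\ell$ measurements before the stop. The terms exactly $t$ measurements before the stop have squared record norm at most $q_t\sum_{\rm open}|c_h|^2$. Here $q_t$ is the probability that $t$ random measurements of $s$ give at most $\ell$ ones.

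Those outcomes are randomly chosen bits of a uniform string $x$. The string has fewer than $n/4$ ones with probability at most $e^{-n/8}$. Otherwise the mean of $2^{-\#\text{ones}}$ over the $t$ choices is at most $(7/8)^t$. Thus
$$q_t\le e^{-n/8}+2^\ell(7/8)^t .$$
Since $2(7/8)^8<1/z$, the discarded terms have record norm at most
$$C\sum_{8\ell<t\le n^2}\sqrt{q_t}=O(z^{-\ell/2}).$$

At most $8\ell+2$ product vectors remain, and the last power of $W$ adds one more. This proves Theorem 2(a). ∎

## Appendix B: Trajectories under amplitude damping

We obtain mean squared error $O(e^{-\ell})$ with bond dimension $O(\ell^2)$. By Theorem 1, we may assume that $n$ is large and $1\le\ell\le c_0n$, with $c_0$ as small as needed. We may also assume $p>0$.

Put $q=\min(1,np)$ and $Q=1-P$. Let $\mathcal N$ be the Heisenberg-picture noise map of one layer. It satisfies $\|\mathcal N(X)-X\|\le Cq\|X\|$.

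**1. Decay of the weight in $L$.** Let $V_s$ be as in Appendix A, and let $V_\omega=4^{-D_\omega}$, where $D_\omega$ is the Hamming distance from $\omega$.

The single-qubit map fixes $1$ and multiplies $\sigma^x$ by $\sqrt{1-p}$. Hence $\mathcal N(V_s)$ is diagonal in the $\pm$ basis. Likewise $\mathcal N(V_\omega)$ is diagonal in the computational basis. Their eigenvalues are products of single-qubit factors:

- For $V_s$, the factor is at most $1-3p/16$ on $|+\rangle$, and at most $1/4+3p/8$ on $|-\rangle$.
- For $V_\omega$ with $\omega_j=1$, it is $1-3p/4$ on $|1\rangle$ and $1/4$ on $|0\rangle$.
- For $V_\omega$ with $\omega_j=0$, it is $1$ on $|0\rangle$ and $1/4+3p/4$ on $|1\rangle$.

Consider a basis vector at distance $D$ from $s$ or $\omega$, respectively. If $D\le n/200$, the eigenvalue is at most $e^{-np/40}4^{-D}$, because $\omega$ has at least $n/4$ ones.

If $D>n/200$ and $np<1$, it is at most $(1+Cq)4^{-D}$. If $D>n/200$ and $np\ge1$, it is at most $(5/8)^{n/200}$; for $V_\omega$ with $p>1/2$, use the qubits with $\omega_j=1$.

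So $Y_0=V_s+V_\omega$ satisfies
$$\mathcal N(Y_0)\le(1-cq)Y_0+Cqe^{-cn}. \tag{B1}$$

Both $\|V_s\omega\|$ and $\|V_\omega s\|$ equal $(17/32)^{n/2}$. Hence $Y=P+QY_0Q$ is within $Ce^{-cn}$ of $Y_0$ and also obeys (B1). Moreover, $Y$ commutes with $W$. After $t$ layers, the expectations of $P$ and $Y_0$ are therefore at most
$$a_t^2:=C(e^{-cqt}+e^{-cn}).$$
This remains true if any of the iterations are omitted.

**2. Omitting late iterations.** Put $t_0=\lceil C_1\ell/q\rceil$ and $t_1=\lceil n/p\rceil$, so that $qt_1\le n^2+1$. Let $\tilde\psi$ omit $W$ from the last layers of the circuit, at most $t_1$ of them and all after layer $t_0$. We claim that
$$\|\psi-\tilde\psi\|_{\rm rec}=O(e^{-\ell/2})$$
for large $C_1$ and small $c_0$.

If $np\ge1$, Eq. (1) bounds the difference by $2\sum_ta_t$, which suffices.

If $np<1$, put $e_t=\psi_t-Q\tilde\psi_t$. For a layer with Kraus operator $A$,
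$$e_{t+1}=AWe_t+[P,A]\tilde\psi_t .$$
With $F=\mathcal N(P)-P$, we have
$$\sum_AA^\dagger[P,A]=F,\qquad\sum_A[P,A]^\dagger[P,A]=F-FP-PF .$$

Up to $O(qN^{-1/2})$, $F=F_s+F_\omega$, where $F_s$ and $F_\omega$ are defined with $|s\rangle\langle s|$ and $|\omega\rangle\langle\omega|$ in place of $P$. They are diagonal in the two bases above. Their entries have modulus at most $np$ at distance $0$, and at most $p^D$ at distance $D\ge1$. Thus $|F_s|\le4qV_s$ and $|F_\omega|\le4qV_\omega$. It follows that
$$\|e_{t+1}\|_{\rm rec}^2\le\|e_t\|_{\rm rec}^2+Cqa_t\|e_t\|_{\rm rec}+Cqa_t^2 .$$
Summing over the omitted layers gives
$$\max_t\|e_t\|_{\rm rec}\le C\Big[a_{t_0}+\sum_t qa_t+\big(\sum_t qa_t^2\big)^{1/2}\Big]=O(e^{-\ell/2}).$$
Since $\psi-\tilde\psi=e-P\tilde\psi$, the claim follows.

If $k\ge t_0+t_1$, omit the last $t_1$ iterations. Then $\tilde\psi$ has weight at most $n(1-p)^{t_1}\le ne^{-n}$ outside $|0^n\rangle$, and we are done.

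Otherwise omit all iterations after $t_0$. The remaining Kraus operators are products and cannot increase the bond dimension. It therefore suffices to treat depth at most $t_0$.

**3. The early layers.** If $np\ge1$, then $t_0=O(\ell)$, and the trajectory is a sum of at most $2t_0$ product vectors.

If $np<1$, then $npt_0=O(\ell)$. A layer with jump set $S$ applies
$$p^{|S|/2}e^{-\gamma\hat n}\sigma^-_S ,$$
where $\hat n$ counts ones and $\gamma=-\frac12\ln(1-p)\le p$.

Expand the trajectory in $\gamma$ and truncate at total order $d=\lceil C_2\ell\rceil$. For a record with $J$ jumps, the remainder has norm at most
$$p^{J/2}\sum_{i>d}\frac{(npt_0)^i}{i!}.$$
The sum of $p^J$ over all records is at most $e^{npt_0}$. Records with $J>d$ have total probability at most $\sum_{J>d}(npt_0)^J/J!$. For large $C_2$, truncating and discarding these records costs $O(e^{-\ell})$ in squared record norm.

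Now use (1) and the relation $\sigma^-_j\hat n=(\hat n+1)\sigma^-_j$. Each remaining vector is a sum of at most $2(d+1)$ terms $f(\hat n)Bv$. Here $v\in\{s,\omega\}$, $B$ is the product of the jumps from some layer onwards, and $f$ is a polynomial of degree at most $d$.

Since $Bv$ is a product vector and $\hat n$ is additive across a cut, each term has Schmidt rank at most $d+1$. The bond dimension is at most $2(d+1)^2$, which proves Theorem 2(b). ∎

## Appendix C: Lower bound on the MPDO bond dimension

**1. The state.** Represent the noise by $J\sim\mathrm{Poisson}(\Lambda)$ applications of $\sigma^z$, on independent uniform qubits $j_1,\dots,j_J$. Give them independent uniform times in $[0,\Theta]$, and assign time $t$ to layer $\lceil t/\vartheta\rceil$. This reproduces the channel exactly.

Given $J$, the spacings $\tau_1,\dots,\tau_{J+1}$ are uniform on the simplex $\sum_l\tau_l=\Theta$. Hence
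$$\mathbb E\prod_l\tau_l^{b_l}=\Theta^{b}\,\frac{J!\prod_lb_l!}{(J+b)!},\qquad b=\sum_lb_l . \tag{C1}$$

The qubits $j_l$ are distinct except with probability $O(\Lambda^2/n)$. Suppose that they are, and put $S_i=\{j_i,\dots,j_J\}$, with $S_{J+1}=\emptyset$.

An error fixes $\omega$ and moves the $s$ component to $\sigma^z_js$. For nonempty $S$, the vector $\sigma^z_Ss$ is within $O(N^{-1/2})$ of $L^\perp$, where $G=-1$. Between errors, $L$ is rotated by $\tau_l+O(N^{-1/2})$.

By induction over the errors, the trajectory equals
$$\hat\psi=a\,\omega+\sum_{i=1}^{J+1}\pm A_i\,\sigma^z_{S_i}s \tag{C2}$$
up to an error $O((J+1)^2N^{-1/2})$, where $a^2+\sum_i A_i^2=1$. For phase flips, $A_1=\cos\tau_1$, and for $i\ge2$,
$$A_i=\sin\tau_1\cos\tau_2\cdots\cos\tau_{i-1}\sin\tau_i .$$
For bit flips, in the Hadamard frame, $A_i=\cos\tau_1\cdots\cos\tau_{i-1}\sin\tau_i$. Products of this kind appear in the large-$n$ expansion of Ref. [15].

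**2. Error counts.** Measure every qubit in the $\pm$ basis, and count the minus signs $(x,y)$ in the two halves. Consider only outcomes with $1\le x+y\le\Lambda/4$. The hypotheses imply $\Lambda\le n$, so $\omega$ has weight at most $e^{-n/8}$ on these outcomes.

By (C2), their probabilities are within total $\ell^1$ error $O(\Lambda^2/n)$ of
$$R(x,y)=w_{x+y}\binom{x+y}{x}2^{-x-y},\qquad w_m=\mathbb E\big[A_{J-m+1}^2;\,J\ge m\big].$$

Except with probability $2e^{-c\Lambda}$, we have $\Lambda/2\le J\le2\Lambda$, and then $i=J-m+1\ge2$. Put $B_i=\tau_1^2\tau_i^2$ for phase flips and $B_i=\tau_i^2$ for bit flips. The bounds $\tau^2(1-\tau^2)\le\sin^2\tau\le\tau^2$ and $\cos^2\tau\ge1-\tau^2$ give
$$B_i\Big(1-\sum_l\tau_l^2\Big)\le A_i^2\le B_i .$$

At fixed $J$, Eq. (C1) gives $\mathbb EB_i\asymp(\Theta/J)^{2\nu}$. It also gives
$$\frac{\mathbb E[B_i\sum_l\tau_l^2]}{\mathbb EB_i}=
\begin{cases}\dfrac{\Theta^2(2J+22)}{(J+5)(J+6)},&\nu=2,\\[2ex]\dfrac{\Theta^2(2J+12)}{(J+3)(J+4)},&\nu=1.\end{cases}$$
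Both ratios are at most $2\Theta^2/J\le1/2$. Therefore
$$w_m\asymp\delta/\Lambda\qquad\text{uniformly for }1\le m\le\Lambda/4 .$$

**3. Rank.** Group each count into consecutive bins of width $b=\lceil\sqrt\Lambda\rceil$, keeping the complete bins inside $[1,\Lambda/8]$. There are $\asymp\sqrt\Lambda$ of them. Let $\bar R$ be the resulting square matrix.

Since $\sum_m\binom mx2^{-m}=2$, every row and column sum of $\bar R$ is $O(\delta/\sqrt\Lambda)$. Hence $\|\bar R\|=O(\delta/\sqrt\Lambda)$.

If $x$ and $y$ lie in the same bin, in the upper half of the range, Stirling's formula gives $\binom{x+y}x2^{-x-y}\ge c/\sqrt\Lambda$. Each such diagonal entry of $\bar R$ is at least $c\delta/\sqrt\Lambda$. So $\mathrm{tr}\,\bar R\ge c\delta$.

Let $\sigma$ have operator Schmidt rank $\chi$. The same binned measurement maps it to a matrix $R'$ of rank at most $\chi$, and the entrywise norm satisfies
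$$\|\bar R-R'\|_{\ell^1}\le\|\rho_k-\sigma\|_1+O(\Lambda^2/n).$$
Let $\Pi$ project onto the column space of $R'$. The entries of $1-\Pi$ have modulus at most one, so
$$\|\bar R-R'\|_{\ell^1}\ge\big|\mathrm{tr}\,(1-\Pi)\bar R\big|\ge\mathrm{tr}\,\bar R-\chi\|\bar R\|\ge c\delta-\frac{C\chi\delta}{\sqrt\Lambda}.$$
This proves the lower bound in Theorem 3.

**4. Hilbert–Schmidt approximation.** Fix $\Lambda$. Discard the event that $J\ge n$ or that some qubit is hit twice, which has probability $O(1/n)$.

Write $\hat\psi=v+v'$, where $v\in L$ and $v'$ contains the terms of (C2) with $i\le J$. Given $J$, each $S_i$ is uniform over at least $n$ sets, and the vectors $\sigma^z_Ss$ are orthonormal. So for any random vector $\phi$ of bounded norm,
$$\big\|\,\mathbb E\,|\sigma^z_{S_i}s\rangle\langle\phi|\,\big\|_2=O(n^{-1/2}).$$
Apply this to each term of $|v'\rangle\langle\hat\psi|+|v\rangle\langle v'|$, and average over $J$. The result is
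$$\big\|\rho_k-\mathbb E|v\rangle\langle v|\big\|_2=O(n^{-1/2}).$$

The approximant is supported on $L$, so it has bond dimension at most $4$. The error-free trajectory gives $\|\rho_k\|_2\ge e^{-\Lambda}$. The normalized operator Schmidt weight beyond the first four values is therefore $O(1/n)$.

Permutation symmetry within each half bounds the operator Schmidt rank by $\binom{n/2+3}{3}$. Thus OE is at most $2+O(n^{-1}\log n)$. ∎

## Appendix D: Success probability under phase flips

**1. Amplitude recursion.** Unravel the noise into random $\sigma^z$ errors. Let $z_k\in\{0,1\}^n$ be their accumulated parity after $k$ layers. This is a random walk started at $0$.

Undo the accumulated errors. In this frame, let $\alpha_k$ be the amplitude on $\omega=0^n$, and let $B_k(y)$ be the amplitude on $\sigma^z_ys$. The next diffusion step reflects about $\sigma^z_{z_k}s$.

Put $\lambda=2/\sqrt N$, and let $\epsilon_k(y)$ be $+1$ for $y=z_k$ and $-1$ otherwise. Then, exactly,
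$$B_{k+1}(y)=\epsilon_k(y)\,[B_k(y)-\lambda\alpha_k],\qquad\alpha_{k+1}=\alpha_k+\lambda B_{k+1}(z_k).$$
The initial values are $B_0(y)=\delta_{y0}$ and $\alpha_0=N^{-1/2}$, and $P^f_\omega=\mathbb E\alpha_M^2$. Solving the first recursion gives
$$B_{k+1}(y)=\delta_{y0}\prod_{t=0}^k\epsilon_t(0)-\lambda\sum_{t=0}^k\alpha_t\prod_{t'=t}^k\epsilon_{t'}(y). \tag{D1}$$

Let $\ell(y)$ count the visits to $y$ at times below $M$, and define
$$\ell_0=\ell(0),\qquad I=\sum_{k<M}\ell(z_k),\qquad\Gamma=\alpha_0+\sum_{k<M}|\alpha_{k+1}-\alpha_k| .$$
For $y=z_k$, the signs in the sum in (D1) form at most $\ell(z_k)$ alternating runs. Summation by parts bounds that sum by $\ell(z_k)\Gamma$. Consequently,
$$\Gamma\le N^{-1/2}(1+2\ell_0)+4I\Gamma/N .$$

Let $\tau$ be the first layer with an error, which is geometric with parameter $u$. Put $\tau_M=\min(\tau,M)$, and let $X=\ell_0-\tau_M$ count the later visits to $0$. The first $\tau_M$ visits enter (D1) with sign $+1$, so
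$$\sqrt N\alpha_M=1+2\tau_M+R_1+R_2,\qquad|R_1|\le2X,\quad|R_2|\le4I\Gamma/\sqrt N .$$
If $I\le N/8$, then $\Gamma\le6\ell_0/\sqrt N$. In all cases $|R_2|\le4\sqrt N$, because $|\alpha_M|\le1$. Thus
$$|R_2|\le CI\ell_0/N+C\sqrt N\,(I/N)^2 . \tag{D2}$$

**2. Returns of the walk.** Let $w\sim\mathrm{Bin}(n,1/2)$ and $\xi=1-2p$. Fourier transformation gives
$$\Pr(z_k=0)=N^{-1}+\mathbb E[\xi^{kw};\,w\ge1].$$
Put $Z=1-\xi^w$, so that $\mathbb EZ=u$. Summing over $k$ and subtracting $\mathbb E\tau_M$ yields
$$\mathbb EX\le\frac MN+\mathbb E[Z^{-1};\,w\ge1]-\frac1u+\frac{(1-u)^M}u .$$
The identity $Z^{-1}=2/u-Z/u^2+(Z-u)^2/(u^2Z)$ gives
$$\mathbb E[Z^{-1};\,w\ge1]-\frac1u\le\mathbb E\Big[\frac{(Z-u)^2}{u^2Z};\,w\ge1\Big].$$

Let $x=2w/n$, and let $Z_*$ be the value of $Z$ at $w=n/2$. As a function of $w$, $Z$ is concave, nondecreasing and zero at $0$. Hence $Z\ge Z_*\min(1,x)$ and $|Z-Z_*|\le Z_*|x-1|$, which also gives $|u-Z_*|\le Z_*/\sqrt n$.

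The last expectation is therefore at most
$$\frac Cu\,\mathbb E\Big[\frac{(x-1)^2+1/n}{\min(1,x)};\,w\ge1\Big]=O\!\Big(\frac1{nu}\Big).$$
Here we used $\mathrm{Var}\,x=1/n$, $\Pr(x<1/2)\le e^{-n/8}$, and $x\ge2/n$ when $w\ge1$.

With $\zeta=1/n+1/(u\sqrt N)$, we conclude that
$$\mathbb EX=O(\zeta/u),\qquad\mathbb E\ell_0=O(1/u).$$

**3. Moments.** Write $\|\cdot\|_j$ for the $L^j$ norm of a random variable. The Markov property gives
$$\mathbb E\ell_0^j\le j!\,(\mathbb E\ell_0)^j,\qquad\mathbb EX^2\le2\,\mathbb E\ell_0\,\mathbb EX,\qquad\mathbb E[\tau_MX]\le\mathbb E\tau_M\,\mathbb EX .$$
The last bound holds because, given $\tau>k$, the walk restarts from $0$ with a shorter horizon.

Next,
$$I\le2\sum_{k<M}\#\{k\le t<M:\ z_t=z_k\},$$
and each summand is stochastically dominated by $\ell_0$. Hence $\|I\|_4=O(M/u)$, and (D2) gives $\|R_2\|_2=O(u^{-2}N^{-1/2})$.

Replacing $\tau_M$ by $\tau$ changes $\mathbb E(1+2\tau_M)^2$ by at most $9\,\mathbb E\tau^3/M=O(\zeta/u^2)$. Altogether,
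$$NP^f_\omega=\mathbb E(1+2\tau)^2+O(\zeta/u^2).$$
Finally, $\mathbb E\tau=1/u$ and $\mathbb E\tau^2=(2-u)/u^2$ give $\mathbb E(1+2\tau)^2=1+8/u^2$. This proves Theorem 4. ∎
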